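# The Zhaidary equations with arbitrary $L^2$ data: unique global solutions and an exact law of mass loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem on the line for the Zhaidary equation and its gauge equivalent spin system, with no assumption on the size, smoothness or spectrum of the data. We find the parameter values for which every $L^2$ datum has exactly one global solution. For these values the flow need not preserve the scattering coefficient. The mass decreases at a fixed rate up to a time determined by this coefficient at the pole of the Lax pair, and is constant afterwards. Data that lose mass are dense, and some solutions vanish in finite time. The results cover the Kuralay, Shynaray and Akbota equations, the sharp-line Maxwell–Bloch system and the light-cone sine-Gordon equation.

**Key words:** Zhaidary equation, spin systems, gauge equivalence, Cauchy problem, Maxwell–Bloch system, singular inner factor, Painlevé equations.

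## 1. Introduction

The model example of gauge equivalence in soliton theory is the pair formed by the Heisenberg ferromagnet equation and the nonlinear Schrödinger equation [2, 3],
$$\mathbf S_t=\mathbf S\wedge\mathbf S_{xx},\qquad iq_t+q_{xx}+2|q|^2q=0 .$$
Sagidullayeva et al. [1] studied a pair of the same kind with mixed derivatives. One member is a spin system, the Zhaidary-I equation (Z-IE). The other is the Zhaidary-II equation (Z-IIE)
$$iq_t-q_{xt}+4ic(vq)_x-2d^2vq=0,\qquad v_x=\epsilon(|q|^2)_t, \tag{1.1}$$
where $c,d,v$ are real and $\epsilon=\pm1$. They gave Lax representations, a gauge transformation and several reductions, and concluded that the equations are integrable by inverse scattering. They did not prove existence or uniqueness of solutions, and we know of no such theorem for $c\ne0$. The difficulty is that the Lax pair has a pole on the continuous spectrum, so that waves of arbitrarily high speed are present.

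For $c=0$, equation (1.1) is a form of the sharp-line Maxwell–Bloch system, which contains the light-cone sine-Gordon equation $\theta_{xt}=-\sin\theta$. Inverse scattering for these equations goes back to [4, 5]. The closest rigorous results are the following.

i) Pelinovsky and Sakovich [6] proved global well-posedness of the sine-Gordon equation on the line for small data with $\sin\theta\in H^1\cap\dot H^{-1}$.

ii) Li and Miller [7] treated Schwartz pulses supported on a half-line. They proved uniqueness among causal solutions and, in the absence of eigenvalues and spectral singularities, a Riemann–Hilbert representation. They also showed that $L^1$ decay is generically lost at once, which undermines the usual derivation of the inverse scattering transform.

iii) Karpenko [8] showed that on one of the two half-lines the sine-Gordon initial data alone determine the solution, in weighted Sobolev classes. Earlier, Sakhnovich [9] related initial and boundary values through Weyl functions.

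In this paper we treat arbitrary $L^2$ data on the whole line, for $c\neq0$ as well as $c=0$. We prove existence and uniqueness, and we compute exactly when and how the conservation laws fail.

Several ingredients are borrowed. Our spectral problem is of Kaup–Newell type [10]. The term with $c$ acts as a Stark shift, as in the two-photon models of Kaup and Steudel [11]. The uniqueness proof combines the link between initial and boundary spectral data used in [8, 9] with the Phragmén–Lindelöf approach to the Borg–Marchenko theorem [12]. Inner factors of the scattering coefficient are familiar from $SU(2)$ nonlinear Fourier analysis [13].

Section 2 gives a normal form of (1.1), its Lax representation and the main theorems. Section 3 solves the Cauchy problem. Section 4 treats the spin system, and Section 5 the reductions and the Akbota equation. Section 6 constructs solutions that vanish in finite time and shows that the conditions on the parameters are necessary.

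## 2. Zhaidary equation

### 2.1 Normal form

Put $\kappa=4c+2d^2$ and $\Pi=q_t-4icvq$. Then (1.1) reads
$$\Pi_x=i\Pi-\kappa vq,\qquad v_x=2\epsilon\operatorname{Re}(\bar q\,\Pi).$$
Fix a real constant $v_-$. A *solution* on $[0,T]$ is a distributional solution such that $q\in C([0,T];L^2(\mathbb R))$, the functions $v$ and $\Pi$ are bounded, and
$$(\Pi,v)(x,\cdot)\to(0,v_-)\quad\text{in }L^2(0,T)\text{ as }x\to-\infty .$$
These traces are defined because $\Pi$ and $v$ are absolutely continuous in $x$ for almost every $t$. Nothing is imposed at $x=+\infty$. A solution is *global* if it is a solution on every $[0,T]$.

The quantity $\kappa v^2+2\epsilon|\Pi|^2$ does not depend on $x$, so it equals $\kappa v_-^2$. We assume $\kappa v_-\ne0$ and substitute
$$q=\frac{e^{i(x+4cv_-t)}}{\sqrt{2|\kappa|}}\,p(x,s),\qquad \Pi=\frac{\kappa v_-e^{i(x+4cv_-t)}}{\sqrt{2|\kappa|}}\,m(x,s),\qquad v=v_-n(x,s), \tag{2.1}$$
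with $s=\kappa v_-t$ and $\gamma=4c/\kappa$. If $\epsilon\kappa>0$, we obtain, writing $t$ again for $s$,
$$p_t=m+i\gamma(n-1)p,\qquad m_x=-np,\qquad n_x=\operatorname{Re}(\bar pm). \tag{2.2}$$
The vector $\mathbf b=(m,n)$ lies on the unit sphere of $\mathbb C\times\mathbb R$. The boundary condition is
$$\mathbf b(x,\cdot)\to\mathbf b_-:=(0,1)\quad\text{in }L^2(0,T)\text{ as }x\to-\infty. \tag{2.3}$$
If $\epsilon\kappa<0$, the last equation in (2.2) changes sign and $n^2-|m|^2=1$.

### 2.2 Lax representation

Let
$$\rho=\frac1{1+|\gamma|},\qquad \Delta=\{|k|<\rho\},\qquad \Delta_+=\Delta\cap\{\eta:=\operatorname{Im}k>0\}.$$
Let $\mu=\sqrt{1-\gamma k}$ be the principal root. On $\overline\Delta$ we have $\operatorname{Re}\mu>|\operatorname{Im}\mu|$. Define
$$U=\frac12\begin{pmatrix}-ik&-\mu p\\ \mu\bar p& ik\end{pmatrix},\qquad V=\frac i{2k}\begin{pmatrix}-1-\mu^2(n-1)&\mu m\\ \mu\bar m&1+\mu^2(n-1)\end{pmatrix}.$$
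Both matrices are traceless, and $U(\bar k)^*=-U(k)$, $V(\bar k)^*=-V(k)$. The first row of $U_t-V_x+[U,V]$ has the entries
$$\frac{i\mu^2}{2k}\big(n_x-\operatorname{Re}(\bar pm)\big),\qquad -\frac\mu2\Big(p_t-m-i\gamma(n-1)p+\frac ik(m_x+np)\Big).$$
Hence (2.2) is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$.

For $p\in L^2$ and $k\in\Delta_+$, the equation $\Psi_x=U\Psi$ has Jost solutions $e^{-ikx/2}\varphi$ and $e^{ikx/2}\chi$ (Lemma 2 below). They are normalized by $\varphi\to e_1=(1,0)^T$ at $-\infty$ and $\chi\to e_2=(0,1)^T$ at $+\infty$. The scattering coefficient $a(k)=\det(\varphi,\chi)$ is independent of $x$, and is bounded and analytic in $\Delta_+$. We define
$$\tau(p)=\liminf_{\eta\downarrow0}\big(-\eta\log|a(i\eta)|\big)\in[0,\infty]. \tag{2.4}$$
Thus $e^{-i\tau/k}$ is the singular inner factor of $a$ at the pole of $V$.

### 2.3 Main results

Norms without subscript of functions of $x$ are $L^2(\mathbb R)$ norms.

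**Theorem 1.** *Let $\gamma\in\mathbb R$, $p_0\in L^2(\mathbb R)$ and $T>0$.*

*(a) Problem (2.2)–(2.3) with $p(0)=p_0$ has exactly one solution on $[0,T]$, and hence exactly one global solution.*

*(b) The number $\tau=\tau(p_0)$ is at most $\|p_0\|^2/4$, and for all $t\ge0$*
$$\|p(t)\|^2=\|p_0\|^2-4\min(t,\tau),\qquad a(k,t)=a(k,0)\,e^{\,i(1/k-\gamma)\min(t,\tau)} . \tag{2.5}$$

*(c) The map $p_0\mapsto p$ is continuous from $L^2(\mathbb R)$ into $C([0,T];L^2(-\infty,Y))$ for every finite $Y$. As a map into $C([0,T];L^2(\mathbb R))$, it is continuous at $p_0$ if and only if $\tau(p_0)=0$. The sets $\{\tau=0\}$ and $\{\tau>0\}$ are both dense in $L^2$.*

*(d) The solution vanishes in finite time if and only if $\tau(p_0)=\|p_0\|^2/4$. Such data exist with any prescribed mass.*

**Theorem 2.** *Let $\kappa v_-\ne0$. The Z-IIE has exactly one global solution for every $q_0\in L^2(\mathbb R)$ if and only if*
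$$\epsilon\kappa>0\quad\text{and}\quad\epsilon v_->0. \tag{2.6}$$
*In that case, with $p_0=\sqrt{2|\kappa|}\,e^{-ix}q_0$,*
$$\|q(t)\|^2=\|q_0\|^2-2|v_-|\min\Big(t,\frac{\tau(p_0)}{\kappa v_-}\Big).$$

Under (2.6) we have $\kappa v_->0$, so sufficiency and the mass law follow from Theorem 1 and (2.1). Theorem 1(d) and the necessity of (2.6) are proved in Section 6.

## 3. Solution of the Cauchy problem

### 3.1 Existence

We call a solution of (2.2) with $|\mathbf b|=1$ *free* if (2.3) is not imposed.

**Lemma 1.** *Let $I$ be a compact interval, $X\in I$ and $t_0\in[0,T]$. Given $p(t_0)\in L^2(I)$ and a measurable unit vector field $\mathbf b(X,\cdot)$, there is exactly one free solution on $I\times[0,T]$ with these data. For two such solutions,*
$$\sup_t\|p-p'\|_{L^2(I)}+\big\|\sup_{x\in I}|\mathbf b-\mathbf b'|\big\|_{L^2(0,T)}\le C\big(\|(p-p')(t_0)\|_{L^2(I)}+\|(\mathbf b-\mathbf b')(X,\cdot)\|_{L^2(0,T)}\big),$$
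*where $C$ depends only on $|I|$, $T$, $\gamma$ and a bound for the norms of the data.*

*Proof.* The last two equations of (2.2) have the form $\mathbf b_x=\Omega(p)\mathbf b$, where $\Omega$ is antisymmetric, real-linear in $p$, and of norm $|p|$. They determine $\mathbf b$ from $p(t)$ and $\mathbf b(X,t)$, and
$$\sup_{x\in I}|\mathbf b-\mathbf b'|\le|\mathbf b-\mathbf b'|(X,t)+\|(p-p')(t)\|_{L^1(I)}. \tag{3.1}$$
The first equation thus becomes an ordinary differential equation in $L^2(I)$. Its right side is measurable in $t$, locally Lipschitz in $p$, and of norm at most $|I|^{1/2}+2|\gamma|\|p\|_{L^2(I)}$. Picard iteration and Gronwall's inequality give the claims. ∎

Define the flux
$$L(x,t)=\int_0^t(1-n(x,s))\,ds=\tfrac12\|\mathbf b(x,\cdot)-\mathbf b_-\|^2_{L^2(0,t)}.$$
Since $(|p|^2)_t=2n_x$,
$$\int_x^y|p(t)|^2=\int_x^y|p(0)|^2+2L(x,t)-2L(y,t). \tag{3.2}$$
The left side is $4$-Lipschitz in $t$. Consider a solution supplied by Lemma 1 on all compact subintervals of a line or half-line. If $p$ is square integrable at one time, then its $L^2$ norm is finite and continuous in $t$. Together with local continuity, this shows that $p$ is continuous in $t$ with values in $L^2$.

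On the line, (3.2) also shows that the limits $L_\pm(t)=\lim_{x\to\pm\infty}L(x,t)$ exist. They are nonnegative, nondecreasing and Lipschitz. Condition (2.3) means $L_-\equiv0$, and then
$$\int_{-\infty}^x|p(t)|^2+2L(x,t)=\int_{-\infty}^x|p_0|^2,\qquad \|p(t)\|^2=\|p_0\|^2-2L_+(t). \tag{3.3}$$

Let $(p^j,\mathbf b^j)$ be solutions of (2.2)–(2.3) whose data converge to $p_0$ in $L^2$. We claim that $\mathbf b^j(0,\cdot)$ is precompact in $L^2(0,T)$.

For $X<0$ write $\mathbf b^j(0,t)=O^j(t)\mathbf b^j(X,t)$, where the rotation $O^j(t)$ is the propagator of the $x$-equation. By (3.1) and the first equation of (2.2), the $O^j$ are Lipschitz in $t$ uniformly in $j$. So the functions $O^j\mathbf b_-$ form a precompact set. By (3.3),
$$\|\mathbf b^j(0,\cdot)-O^j\mathbf b_-\|_{L^2(0,T)}^2=2L^j(X,T)\le\int_{-\infty}^X|p^j_0|^2 .$$
The right side tends to zero as $X\to-\infty$, uniformly in $j$. This proves the claim.

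By Lemma 1, a subsequence converges on every rectangle to a free solution with datum $p_0$. The inequality $2L(x,T)\le\int_{-\infty}^x|p_0|^2$ passes to the limit, so (2.3) holds. The left tails are uniformly small by (3.3), so the convergence takes place in $C([0,T];L^2(-\infty,Y))$ for every $Y$.

For the datum $p_0\mathbf 1_{x>-j}$, a solution is obtained by taking $(p,\mathbf b)=(0,\mathbf b_-)$ for $x\le-j$ and using Lemma 1 for $x\ge-j$. Letting $j\to\infty$ proves existence in Theorem 1(a).

### 3.2 Jost solutions

We use the Ahlfors–Heins theorem [14]. *If $u\not\equiv-\infty$ is subharmonic and nonpositive in the upper half-plane and $\alpha=\sup u(Z)/\operatorname{Im}Z$, then $u(iy)/y\to\alpha$ as $y\to\infty$ outside a set of finite logarithmic measure.*

The function $Z(k)=-1/k-k/\rho^2$ maps $\Delta_+$ conformally onto the upper half-plane, and
$$\operatorname{Im}Z(k)\ge|\operatorname{Im}k^{-1}|-1/\rho .$$
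Let $f\not\equiv0$ be a bounded analytic vector or matrix function in $\Delta_+$. Applying the theorem to $\log(|f|/\sup|f|)$ gives a number $h(f)\in[0,\infty)$ such that
$$|f(k)|\le\sup|f|\;e^{-h(f)\operatorname{Im}Z(k)},\qquad -\eta\log|f(i\eta)|\to h(f). \tag{3.4}$$
The limit is taken as $\eta\downarrow0$ outside a set of finite logarithmic measure. We put $h(0)=\infty$. Then $\tau=h(a)$.

**Lemma 2.** *For $p\in L^2(\mathbb R)$, the functions $\varphi$ and $\chi$ exist, are analytic in $k\in\Delta_+$, and satisfy $|\varphi|^2,|\chi|^2\le e^{|\gamma|\|p\|^2/4}$. Moreover,*
$$h(\varphi(x,\cdot))=h(\chi(x,\cdot))=0\quad\text{for every }x.$$

*Proof.* The two cases are symmetric, so we treat $\varphi$. It solves
$$\varphi_1(x)=1-\frac\mu2\int_{-\infty}^xp\varphi_2\,dy,\qquad \varphi_2(x)=\frac\mu2\int_{-\infty}^xe^{ik(x-y)}\bar p\varphi_1\,dy .$$
Let $M_x=\int_{-\infty}^x|p|^2$. Young's inequality gives
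$$\int_{-\infty}^x|p(y)|\int_{-\infty}^ye^{-\eta(y-y')}|p(y')|\,dy'\,dy\le M_x/\eta .$$
Hence the Volterra iteration converges locally uniformly in $k$, and $\varphi\to e_1$ as $x\to-\infty$.

Since $2(\operatorname{Im}\mu)^2\le2\operatorname{Re}\mu\,|\operatorname{Im}\mu|=|\gamma|\eta$, we have
$$(|\varphi|^2)_x=-2\eta|\varphi_2|^2+2\operatorname{Im}\mu\,\operatorname{Im}(p\bar\varphi_1\varphi_2)\le\frac{(\operatorname{Im}\mu)^2}{2\eta}|p|^2|\varphi_1|^2\le\frac{|\gamma|}4|p|^2|\varphi|^2 .$$
Thus $|\varphi(x,k)|^2\le e^{|\gamma|M_x/4}$.

The propagator of $\Psi_x=U\Psi$ over a finite interval, and its inverse, are bounded in $\Delta$. Therefore $h(\varphi(x,\cdot))$ does not depend on $x$. Now use the inequality in (3.4) at $k=i\rho/2$ and let $x\to-\infty$. Both $|\varphi(x,i\rho/2)|$ and $\sup_k|\varphi(x,k)|$ tend to $1$, so $h=0$. ∎

### 3.3 Time evolution

For a free solution on $\mathbb R\times[0,T]$, define $W(x,t,k)$ by $W_t=VW$ and $W(x,0,k)=I$. Uniformly in $x$, $t$ and $k\in\Delta\setminus\{0\}$,
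$$V=\frac{i}{2k}N+O(1),\qquad N=\begin{pmatrix}-n&m\\ \bar m&n\end{pmatrix}=N^*,\qquad N^2=I .$$
Consequently
$$\det W=1,\qquad |W^{\pm1}|\le Ce^{t|\operatorname{Im}k^{-1}|/2},\qquad W(\bar k)^*=W(k)^{-1}. \tag{3.5}$$

Let $R(x,y,t)$ be the propagator of $\Psi_x=U\Psi$ from $y$ to $x$. It is Lipschitz in $t$. For almost every $t$ the identity $U_t=V_x-[U,V]$ holds in $L^1_{\rm loc}$, so
$$R_t=\int_y^xR(x,x')\,U_t(x')\,R(x',y)\,dx'=V(x)R-RV(y).$$
It follows that
$$W(x,t)R(x,y,0)=R(x,y,t)W(y,t). \tag{3.6}$$

**Lemma 3.** *For every free solution and every $k\in\Delta_+$,*
$$W(x,t)\varphi(x,0)=e^{-\frac i{2k}(t-\mu^2L_-(t))}\varphi(x,t),\qquad W(x,t)\chi(x,0)=e^{\frac i{2k}(t-\mu^2L_+(t))}\chi(x,t). \tag{3.7}$$

*Proof.* Put $G(x,t)=W(x,t)\varphi(x,0)$. It is bounded, and by (3.6) the function $e^{-ikx/2}G$ solves the $x$-equation at time $t$. Its Wronskian with $e^{-ikx/2}\varphi(x,t)$ is constant and tends to zero at $-\infty$. Hence $G=f(t)\varphi(x,t)$ with $f$ bounded and measurable.

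Let $x\to-\infty$ in
$$G_1(x,t)=\varphi_1(x,0)+\int_0^t(V_{11}G_1+V_{12}G_2)\,ds .$$
Then $G(x,s)\to f(s)e_1$ boundedly. Also $1-n(x,\cdot)\to L_-'$ weak-$*$ in $L^\infty(0,T)$, because these functions are bounded and their primitives converge. Therefore
$$f(t)=1-\frac i{2k}\int_0^t(1-\mu^2L_-')f\,ds,$$
which gives the first formula. The second follows in the same way from $V_{22}=-V_{11}$, with $x\to+\infty$. ∎

### 3.4 Uniqueness

Take two solutions of (2.2)–(2.3) with the same datum. Let $W$ and $W'$ be their matrices at $x=0$ and a fixed time $t$, and put $F=W'W^{-1}$. We show that $F=I$.

The vector $\varphi=\varphi(0,0,k)$ is the same for both solutions. With $\varphi^\perp=(-\bar\varphi_2,\bar\varphi_1)^T$, the matrix $P=|\varphi|^{-1}(\varphi,\varphi^\perp)$ belongs to $SU(2)$. Let $k=i\eta$. By (3.7) with $L_-=0$ and Lemma 2, the first columns of $WP$ and $W'P$ are $O(e^{-t/2\eta}/|\varphi|)$. By (3.5), their second columns are $O(e^{t/2\eta})$.

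In $F=(W'P)\operatorname{adj}(WP)$, every term is a product of an entry of a first column and an entry of a second column. Hence
$$|F(i\eta)|\le C/|\varphi(0,0,i\eta)| .$$
By (3.5), the function $g=e^{-it/k}F$ is bounded in $\Delta_+$. Since $h(\varphi)=0$, the last estimate gives $h(g)\ge t$. The inequality in (3.4) now shows that $F$ is bounded in $\Delta_+$. As $F(\bar k)^*=F(k)^{-1}$ and $\det F=1$, it is bounded in all of $\Delta\setminus\{0\}$.

Put $\zeta=1/k$ and $\Lambda=\operatorname{diag}(1,\mu)$. Then
$$\Lambda^{-1}V\Lambda=\frac i2\begin{pmatrix}-\zeta-(\zeta-\gamma)(n-1)&(\zeta-\gamma)m\\ \zeta\bar m&\zeta+(\zeta-\gamma)(n-1)\end{pmatrix}. \tag{3.8}$$
So $\Lambda^{-1}F\Lambda$ extends to an entire function of $\zeta$. It is bounded near infinity, hence constant.

At $\zeta=0$ the matrix (3.8) is upper triangular. At $\zeta=\gamma$ it is lower triangular, with a diagonal that does not depend on the solution. The constant is therefore both upper triangular and lower triangular with unit diagonal, so it equals $I$.

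Thus $W=W'$ for all $t$ and $k$. Differentiating in $t$ gives $\mathbf b(0,\cdot)=\mathbf b'(0,\cdot)$ almost everywhere. By Lemma 1 the two solutions coincide. This proves Theorem 1(a).

### 3.5 The mass law

Taking the determinant of the two vectors in (3.7), with $L_-=0$, gives
$$a(k,t)=a(k,0)\,e^{i\mu^2L_+(t)/2k}. \tag{3.9}$$
It remains to compute $L_+(t)$. Fix $t$, and take $x=0$ and $k=i\eta$. Write $\varphi,\chi,a$ for the quantities at time $0$.

Let $\eta\downarrow0$ outside the exceptional sets in (3.4) for $a$ and for the Jost solutions at times $0$ and $t$. By Lemma 2, these Jost solutions have norm $e^{o(1/\eta)}$. Since $\operatorname{Re}\mu^2=1$, formulas (3.7) and (3.4) give
$$|W\varphi|=e^{(-t/2+o(1))/\eta},\qquad |W\chi|=e^{((t-L_+)/2+o(1))/\eta},\qquad |a|=e^{(-\tau+o(1))/\eta}.$$
The orthogonal decomposition $\chi=\alpha\varphi+a|\varphi|^{-2}\varphi^\perp$, where $|\alpha|\le|\chi|/|\varphi|$, gives the upper bound
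$$|W\chi|\le\frac{|\chi|}{|\varphi|}|W\varphi|+C\frac{|a|}{|\varphi|}e^{t/2\eta}.$$
From (3.5) and $\det(W\varphi,W\chi)=a$ we get the lower bounds
$$|W\chi|\ge C^{-1}e^{-t/2\eta}|\chi|,\qquad |W\chi|\ge|a|/|W\varphi| .$$
Comparing exponents yields $(t-L_+)/2=\max(-t/2,\;t/2-\tau)$, that is,
$$L_+(t)=2\min(t,\tau).$$
The argument also applies if $a\equiv0$ and $\tau=\infty$. But (3.3) gives $4\min(t,\tau)\le\|p_0\|^2$ for all $t$, so $\tau\le\|p_0\|^2/4$. Now (3.3) and (3.9) give (2.5). This proves Theorem 1(b).

### 3.6 Dependence on the data

The compactness argument of Section 3.1 and uniqueness give continuity into $C([0,T];L^2(-\infty,Y))$.

Suppose that $\tau(p_0)=0$ and $p_0^j\to p_0$. By (3.3) and conservation of mass for $p$,
$$\int_Y^\infty|p^j(t)|^2\le\|p^j_0\|^2-\int_{-\infty}^Y|p^j(t)|^2\longrightarrow\int_Y^\infty|p(t)|^2,$$
uniformly on $[0,T]$. The limit is uniformly small for large $Y$, because $p([0,T])$ is compact in $L^2$. Hence $p^j\to p$ in $C([0,T];L^2(\mathbb R))$.

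For compactly supported data, $a$ extends analytically to $\Delta$ and is not identically zero, so $\tau=0$. These data are dense. If $\tau(p_0)>0$, approximation by them gives $\|p^j(T)\|\to\|p_0\|>\|p(T)\|$, so continuity fails at $p_0$.

Finally, let $p_0$ be supported in $[-X,X]$. Then $\mathbf b(X,t)$ is continuous in $t$. We may assume $\mathbf b(X,0)\ne\mathbf b_-$. Otherwise we add an arbitrarily small nonzero constant on $[X,X+1]$ and replace $X$ by $X+1$. Thus $L(X,s)>0$ for every $s>0$.

Keep the solution on $\{x\le X\}\times[0,s]$. On $\{x\ge X\}\times[0,s]$, replace it by the solution of Lemma 1 that has the same trace at $x=X$ and vanishes at time $s$. This produces a solution of (2.2)–(2.3), and by (3.2) its datum satisfies $\|\tilde p_0-p_0\|^2\le4s$. Its mass at time $s$ is
$$\|p_0\|^2-2L(X,s)<\|\tilde p_0\|^2,$$
so $\tau(\tilde p_0)>0$. Letting $s\to0$ proves Theorem 1(c).

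## 4. Gauge equivalent counterpart

The isotropic Z-IE has the form
$$A\mathbf S_t=\mathbf S\wedge\mathbf S_{xt}+\omega\mathbf S_x,\qquad \omega_x+B(|\mathbf S_x|^2)_t=0,\qquad|\mathbf S|=1. \tag{4.1}$$
Equations (2.1)–(2.3) of [1] with $J=0$ correspond to
$$\omega=u-4cw,\qquad A=1+2\beta(c\beta+d),\qquad B=\tfrac12-c(2\beta c+d)^{-2}.$$
We allow any real constants $A$ and $B$.

A solution is a continuous field $\mathbf S$ with $\mathbf S_x\in C([0,T];L^2)$, such that $\mathbf S_t$ and $\omega$ are bounded and $(\mathbf S_t,\omega)(x,\cdot)\to(0,\omega_-)$ in $L^2(0,T)$ as $x\to-\infty$. The term $\mathbf S\wedge\mathbf S_{xt}$ means $(\mathbf S\wedge\mathbf S_t)_x-\mathbf S_x\wedge\mathbf S_t$.

**Theorem 3.** *Let $AB>0$ and $A\omega_-<0$. For every unit vector field $\mathbf S_0$ with $\mathbf S_0'\in L^2(\mathbb R)$, equation (4.1) has exactly one global solution. With $p_0$ and $\gamma$ as in (4.4) below,*
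$$\|\mathbf S_x(t)\|^2=\|\mathbf S_0'\|^2-\frac2{AB}\min\big(|A\omega_-|t,\ \tau(p_0)\big).$$
*Some nonconstant solutions become constant in finite time.*

*Proof.* We use a moving frame, as in [2]. For a solution, (4.1) gives $\mathbf S\wedge\mathbf S_t\in L^\infty_tH^1_{\rm loc}$. Hence $\mathbf S_t=(\mathbf S\wedge\mathbf S_t)\wedge\mathbf S\in L^\infty_tH^1_{\rm loc}$. So $\mathbf S$ is Lipschitz in $t$ with values in the algebra $H^1_{\rm loc}$, which justifies the following computations.

Let $\mathbf E=\mathbf E_1+i\mathbf E_2$, where $(\mathbf E_1,\mathbf E_2,\mathbf S)$ is a positive orthonormal frame. Put $z_1=\mathbf S_x\cdot\mathbf E$ and $z_2=\mathbf S_t\cdot\mathbf E$. We choose the frame so that
$$\mathbf E_x=-z_1\mathbf S+iA\mathbf E,\qquad \mathbf E_t=-z_2\mathbf S+i\sigma\mathbf E, \tag{4.2}$$
with $\sigma$ real. To do this, fix $\mathbf E(0,0)$ and a bounded function $\sigma(0,\cdot)$, solve the second equation along $x=0$, and then solve the first. The compatibility conditions are
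$$z_{1t}-i\sigma z_1=z_{2x}-iAz_2,\qquad \sigma_x=\operatorname{Im}(\bar z_1z_2). \tag{4.3}$$

On tangent vectors, $\mathbf S\wedge$ acts as multiplication by $i$. With $\nu=\sqrt{2AB}$, system (4.1) therefore becomes
$$z_{2x}=i\omega z_1,\qquad \omega_x=-\nu^2\operatorname{Im}(\bar z_1z_2).$$
Thus $\sigma+\omega/\nu^2$ does not depend on $x$. We choose $\sigma(0,\cdot)$ so that $\sigma=(\omega_--\omega)/\nu^2-\omega_-$. The substitution
$$z_1=\frac p\nu,\qquad z_2=-\frac{i\omega_-m}\nu,\qquad \omega=\omega_-n,\qquad s=-A\omega_-t,\qquad\gamma=\frac{\nu^{-2}-1}A \tag{4.4}$$
then gives exactly (2.2)–(2.3) in the time variable $s$. The datum $p_0$ is determined by $\mathbf S_0$ and $\mathbf E(0,0)$.

Conversely, a solution of (2.2)–(2.3) defines $z_1,z_2,\omega,\sigma$ satisfying (4.3). Consider the linear system formed by (4.2) and
$$\mathbf S_x=\operatorname{Re}(\bar z_1\mathbf E),\qquad \mathbf S_t=\operatorname{Re}(\bar z_2\mathbf E).$$
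By the argument used for (3.6), it has exactly one solution with the given frame at $(0,0)$. This solution satisfies (4.1) and $\mathbf S(\cdot,0)=\mathbf S_0$. The two constructions are mutually inverse, and $\|\mathbf S_x\|^2=\|p\|^2/\nu^2$. The claims follow from Theorem 1. ∎

## 5. Integrable reductions and a generalization

### 5.1 Kuralay equation

For $c=0$ and $d\neq0$ we have $\gamma=0$, and (2.6) means $\epsilon=1$ and $v_->0$. The Kuralay spin equation with $\beta=0$ is (4.1) with $A=1$ and $B=1/2$, and Theorem 3 applies when $u_-<0$.

For $\gamma=0$, system (2.2)–(2.3) is the sharp-line Maxwell–Bloch system in an initially stable medium. Thus uniqueness holds there without the causality assumption of [7].

By uniqueness, real data give real solutions. Writing $(m,n)=(-\sin\theta,\cos\theta)$ and $p=\theta_x$, we obtain the following statement.

**Corollary.** *For every real $p_0\in L^2(\mathbb R)$, the equation $\theta_{xt}=-\sin\theta$ has exactly one solution modulo $2\pi$ such that $\theta_x\in C([0,\infty);L^2)$, $\theta_x(\cdot,0)=p_0$, and $\int_0^T(1-\cos\theta)\,dt\to0$ as $x\to-\infty$ for every $T$. It satisfies $\|\theta_x(t)\|^2=\|p_0\|^2-4\min(t,\tau(p_0))$.*

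### 5.2 Shynaray equation

For $d=0$ and $c\neq0$ we have $\gamma=1$, and (2.6) means $\epsilon c>0$ and $\epsilon v_->0$. The Shynaray spin equation is (4.1) with $A=1+2c\beta^2$ and $B=\frac12-\frac1{4c\beta^2}$.

### 5.3 Akbota equation

The Akbota-II equation of [1] is
$$iq_t+\alpha q_{xx}+\beta q_{xt}+vq=0,\qquad v_x=2\alpha(|q|^2)_x+2\beta(|q|^2)_t .$$
Let $\beta\neq0$ and $\lambda=(v_--\alpha/\beta^2)/\beta>0$. Put
$$\xi=x-\frac{\alpha t}\beta,\qquad q=\tfrac12e^{-i\xi/\beta+i\alpha t/\beta^2}p(\xi,\lambda t),\qquad v=\frac\alpha{\beta^2}+\beta\lambda\,n(\xi,\lambda t).$$
This gives (2.2) with $\gamma=0$. Hence, with (2.3) imposed as $\xi\to-\infty$, every $L^2$ datum has exactly one global solution, and
$$\|q(t)\|^2=\|q_0\|^2-\min(\lambda t,\tau(p_0)).$$

## 6. Finite-time extinction and Painlevé transcendents

### 6.1 Proof of Theorem 1(d)

The criterion follows from (2.5). To construct examples, fix $T>0$ and a unit vector $\mathbf b_*=(m_*,n_*)$ with $|n_*|<1$. By Lemma 1 and (3.2), there is a free solution on $\mathbb R\times[0,T]$ with
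$$p(x,T)=0,\qquad\mathbf b(0,t)=\mathbf b_*. \tag{6.1}$$
We show that it satisfies (2.3).

At $x=0$ the matrix $V=V_*$ is constant, and $\varphi(0,T,k)=e_1$. At $k=i\eta$, Lemmas 2 and 3 give
$$|e^{-TV_*}e_1|\le Ce^{(T-L_-(T))/2\eta}.$$
On the other hand, $V_*=N_*/2\eta+O(1)$. Its eigenvalues are $\pm1/2\eta+O(1)$, and its spectral projections tend to $(I\pm N_*)/2$. The first entry of $(I-N_*)e_1$ is $1+n_*\ne0$. Hence $|e^{-TV_*}e_1|\ge C^{-1}e^{T/2\eta}$ for small $\eta$. This forces $L_-(T)=0$, which is (2.3).

By (3.3),
$$\int_{-\infty}^0|p(t)|^2=2(1-n_*)(T-t).$$
So the solution vanishes for the first time at $t=T$, and (2.5) gives $\|p_0\|^2=4T=4\tau(p_0)$. Since $T$ is arbitrary, Theorem 1(d) is proved.

For $\gamma=0$ and $\mathbf b_*=(-\sin\Theta_0,\cos\Theta_0)$ with $0<\Theta_0<\pi$, Lemma 1 identifies this solution as $\theta=\Theta(x(t-T))$. Here $\Theta$ is the regular solution of
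$$\xi\Theta''+\Theta'+\sin\Theta=0,\qquad\Theta(0)=\Theta_0 .$$
The function $y=e^{i\Theta}$ satisfies the degenerate Painlevé III equation
$$y''=\frac{y'^2}y-\frac{y'}\xi-\frac{y^2-1}{2\xi}.$$
Such self-similar solutions are classical in the theory of laser amplifiers [15, 7]. In the stable medium they are the unique solutions with their initial data, and they lose all their mass by time $T$.

### 6.2 Necessity of (2.6)

Suppose that $\epsilon\kappa>0$ and $\epsilon v_-<0$. Then $s=\kappa v_-t$ runs backwards. Take the solution of (2.2) on $s\le0$ with $p(x,0)=0$ and $\mathbf b(0,s)=\mathbf b_*$. By Section 6.1, it is nonzero and satisfies (2.3) on every finite time interval. So the zero datum has more than one global solution. For $\gamma=0$ this is the known spontaneous solution of the amplifier [15].

Suppose that $\epsilon\kappa<0$. Then
$$m_x=-np,\qquad n_x=-\operatorname{Re}(\bar pm),\qquad n^2-|m|^2=1 .$$
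Let $p_0=\delta/(1+|x|)$ with any $\delta>0$, and assume that a solution exists on some time interval. Choose times $s_j\to0$ at which these equations and the bound on $(m,n)$ hold, and such that $(m,n)(0,s_j)$ converges. Since $p(s_j)\to p_0$ in $L^2$, the limit is a bounded solution of the same equations with $p=p_0$.

For this limit, $n-\operatorname{Re}m\neq0$ and $(n-\operatorname{Re}m)_x=p_0(n-\operatorname{Re}m)$. Hence $|n-\operatorname{Re}m|$ grows like $(1+x)^\delta$ as $x\to+\infty$, a contradiction. Existence therefore fails for arbitrarily small data. This completes the proof of Theorem 2.

## 7. Conclusion

Under the sign conditions (2.6), the Zhaidary equation has a unique global solution for every $L^2$ datum. Theorem 3 gives the corresponding result for finite-energy spin fields. The conservation of mass and of $a(k)$ predicted by formal inverse scattering holds precisely when $a$ has no singular inner factor at the pole of the Lax pair. Otherwise the flow removes this factor in finite time, and the corresponding mass escapes to $x=+\infty$ according to (2.5).

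Some questions are not settled here. The nonexistence result for $\epsilon\kappa<0$ uses the boundedness of $v$ in our definition of a solution, and a theory with unbounded $v$ may exist in that case. We have not treated the case $\kappa v_-=0$, the anisotropic Z-IE, or the equations of [1] whose Lax pairs have several poles.
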